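\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.5cm,right=3.5cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}

\title[Decay for systems with non-symmetric relaxation]
{Decay for Hyperbolic Systems with Non-Symmetric Relaxation:
A Short Proof by Triangularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
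We give a short proof of the decay theorem of Crin-Barat, Liverani, Shou and
Zuazua for one-dimensional linear hyperbolic systems with non-symmetric
relaxation. Their inhomogeneous Kalman inequality is evaluated on
eigenvectors only, which bounds the spectral gap of the symbol from below.
The gap is then turned into a decay rate, uniformly in frequency, by the
energy with weights $n,n-1,\dots,1$ in a Schur basis. The argument needs no
correctors and no small parameters, and it treats all frequencies at once.

The second step loses only constants depending on the size of the system.
It therefore also yields the optimal decay exponents, as we illustrate on
the Timoshenko system with equal wave speeds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
\noindent
This paper concerns the large-time behaviour of the solutions
$U:\R^+\times\R\to\R^n$ of
\begin{equation}\label{eq:main}
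\partial_tU+A\partial_xU+B^aU+B^sU=0,\qquad U|_{t=0}=U_0 .
\end{equation}
The three matrices are real and constant, $A$ is symmetric, $B^a$ is
skew-symmetric, and $B^s$ is symmetric and positive semidefinite. Linearized
models of beams, plasmas and acoustic waves take this form. In Fourier
variables the solution reads
\begin{equation}\label{eq:symbol}
\widehat U(t,\xi)=e^{-tM_\xi}\widehat U_0(\xi),\qquad
M_\xi=S_\xi+B^s,\qquad S_\xi=\ii\xi A+B^a .
\end{equation}
Since $S_\xi$ is skew-Hermitian, we have the energy identity
\begin{equation}\label{eq:energy}
\frac12\frac{d}{dt}|\widehat U|^2+\langle B^s\widehat U,\widehat U\rangle=0 .
\end{equation}
In the cases of interest $B^s$ has a kernel, and \eqref{eq:energy} alone
gives no decay. At each fixed frequency, the asymptotic decay rate is the
\emph{spectral gap}
\[
\mu(\xi)=\min\{\re z:\ z\text{ is an eigenvalue of }M_\xi\}.
\]
The difficulty is to obtain estimates that are uniform as $\xi\to0$ and
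$|\xi|\to\infty$, where $\mu(\xi)$ may vanish and $M_\xi$ may be far from
normal.

\subsection{The symmetric case}
For $B^a=0$ the theory goes back to Umeda, Kawashima and Shizuta
\cite{UKS,SK}. If no eigenvector of $A$ lies in $\ker B^s$, a compensating
matrix can be used to show that $\widehat U(t,\xi)$ decays at the rate
$c\min\{1,|\xi|^2\}$. Beauchard and Zuazua \cite{BZ} rephrased this
hypothesis as the Kalman rank condition for $(A,B^s)$. They built explicit
Lyapunov functionals from it, following the hypocoercivity method of
Villani \cite{Villani}.

\subsection{The non-symmetric case -- State of the art}
When $B^a\neq0$, the rate may degenerate at high frequencies, and decay then
costs derivatives. The Timoshenko system \cite{IHK} is the standard example.
Ueda, Duan and Kawashima \cite{UDK} gave structural conditions covering a
class of such systems. Ueda \cite{Ueda} found a general criterion for the
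positivity of the gap, and Maekawa and Ueda \cite{MU} characterized the
dissipative structures of lowest order through resolvent estimates. Recent
work of Roschkowski and Gernandt \cite{RG} compares the decay rates of systems
that have the same conservative part and comparable dampings.

The result that concerns us is due to Crin-Barat, Liverani, Shou and Zuazua
\cite[Theorem 2.4]{CLSZ}. It gives decay, with any loss of derivatives, under
a Kalman condition of order $K$ on the pair $(S_\xi,B^s)$. Their proof adds
$K$ cross terms to the energy, weighted by a hierarchy of small parameters.
Three families of remainders must then be absorbed, the last term by means of
the Cayley--Hamilton theorem. This is done once for high frequencies and once
for low frequencies. We know of no other proof in the literature.

\subsection{Our contributions}
We prove the theorem of \cite{CLSZ}, restated as Theorem \ref{thm:main}, from
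two observations. Each takes a few lines.
\begin{enumerate}
\item On an eigenvector $v$ of $M_\xi$, every Kalman component
$B^sS_\xi^kv$ is controlled by the first one, $B^sv$. The Kalman inequality
is therefore a lower bound for $\mu(\xi)$ (Lemma \ref{lem:gap}).
\item In a basis where $M_\xi$ is lower triangular, the first $j$ coordinates
solve a closed dissipative system. The sum of the $n$ corresponding energies
decays at the rate $\mu(\xi)/(2n)$ (Lemma \ref{lem:schur}).
\end{enumerate}
Apart from these, the proof uses only Schur's triangularization theorem and
Plancherel's identity.

Both observations have antecedents. The first is a quantitative form of the
eigenvector test of Hautus \cite{Hautus}, whose qualitative form underlies
\cite{SK,Ueda}. As for the second, triangular forms have long been used to
obtain uniform semigroup bounds, notably in the Kreiss matrix theorem
\cite{Kreiss,MS}. The closest result is that of Davies and Simon
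\cite[Theorem 6.3]{DS}, who use a Schur basis and the positivity of the
Hermitian part to bound the resolvent in terms of the distance to the
spectrum. Combined with Wei's quantitative Gearhart--Pr\"uss theorem
\cite{Wei}, their bound gives Lemma \ref{lem:schur} with different constants.
So we do not claim that estimate as new. What we add is a direct proof of it,
which needs neither theorem and which we have not seen elsewhere, and the
reduction of the theorem of \cite{CLSZ} to it.

\subsection{Outline of the paper}
Section \ref{sec:kalman} states the theorem and Section \ref{sec:proof} proves
it. The existence of the exponents that appear in the statement is checked in
Appendix \ref{sec:app}. The other sections are complements, not needed for the
proof. Section \ref{sec:optimal} identifies the optimal exponents,
Section \ref{sec:appl} treats an example, and Section \ref{sec:concl}
discusses the scope of the method.

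\section{The Inhomogeneous Kalman Condition}\label{sec:kalman}
\noindent
We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Hermitian norm and
product on $\C^n$, $\|\cdot\|$ for the operator norm, and
$\N=\{0,1,2,\dots\}$. The positive constants $c$ and $C$ may change from line
to line. They never depend on $t$, $\xi$ or $U_0$.

\begin{definition}[\cite{CLSZ}]\label{def:kalman}
Let $K\geq1$. The \emph{inhomogeneous Kalman rank condition of order $K$}
holds if, for each real $\xi\neq0$, the matrix obtained by stacking
$B^s,B^sS_\xi,\dots,B^sS_\xi^K$ has rank $n$.
\end{definition}

To quantify this condition, set
\[
w(\xi)=\max\{1,|\xi|\},\qquad
\cK_\xi(v)=\sum_{k=0}^Kw(\xi)^{-2k}\,|B^sS_\xi^kv|^2 .
\]

\begin{lemma}\label{lem:exponents}
Under the condition of Definition \ref{def:kalman}, there are
$\alpha,\beta\in\N$ such that, for all $v\in\C^n$ and $\xi\neq0$,
\begin{equation}\label{eq:kalman}
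\cK_\xi(v)\geq c\,\rho(\xi)|v|^2,\qquad\text{where}\quad
\rho(\xi)=\begin{cases}
|\xi|^{-2\alpha}&\text{if }|\xi|\geq1,\\
|\xi|^{2\beta}&\text{if }|\xi|\leq1.
\end{cases}
\end{equation}
\end{lemma}

This is \cite[Lemma 2.2]{CLSZ}. A short proof is given in
Appendix \ref{sec:app}. We can now state the theorem, in which
$U^h=\mathcal F^{-1}(\mathbf 1_{|\xi|\geq1}\widehat U)$ and
$U^\ell=\mathcal F^{-1}(\mathbf 1_{|\xi|\leq1}\widehat U)$.

\begin{theorem}[{\cite[Theorem 2.4]{CLSZ}}]\label{thm:main}
Suppose that the inhomogeneous Kalman rank condition of some order $K\geq1$
holds, and let $\alpha,\beta\in\N$ be the least exponents for which
\eqref{eq:kalman} is true. Let $\gamma>0$ and
$U_0\in L^1\cap H^{\gamma\alpha}$. Then the solution of \eqref{eq:main} obeys
the following bounds for all $t\geq0$.
\begin{enumerate}
\item High frequencies:
\begin{align}
\|U^h(t)\|_{L^2}&\leq C(1+t)^{-\gamma/2}\|U_0\|_{H^{\gamma\alpha}}
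&&\text{if }\alpha\geq1,\label{eq:h1}\\
\|U^h(t)\|_{L^2}&\leq Ce^{-ct}\|U_0\|_{L^2}
&&\text{if }\alpha=0.\label{eq:h0}
\end{align}
\item Low frequencies:
\begin{align}
\|U^\ell(t)\|_{L^2}&\leq C(1+t)^{-1/(4\beta)}\|U_0\|_{L^1}
&&\text{if }\beta\geq1,\label{eq:l1}\\
\|U^\ell(t)\|_{L^2}&\leq Ce^{-ct}\|U_0\|_{L^2}
&&\text{if }\beta=0.\label{eq:l0}
\end{align}
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{CLSZ} the exponential bounds are printed with $e^{-t}$. This has to
be read as $e^{-ct}$, which is what the differential inequalities there give.
Indeed, \eqref{eq:energy} implies
$|\widehat U(t,\xi)|\geq e^{-\|B^s\|t}|\widehat U_0(\xi)|$, and multiplying
$A$, $B^a$ and $B^s$ by a small positive number changes neither the rank
condition nor $\alpha$ and $\beta$.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{From the Kalman inequality to the spectral gap}

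\begin{lemma}\label{lem:gap}
If \eqref{eq:kalman} holds, then $\mu(\xi)\geq c\,\rho(\xi)$ for all
$\xi\neq0$.
\end{lemma}

\begin{proof}
Write $S=S_\xi$, and let $(S+B^s)v=zv$ with $|v|=1$. As $S$ is skew-Hermitian
and $B^s\geq0$,
\[
|B^sv|^2\leq\|B^s\|\,\langle B^sv,v\rangle=\|B^s\|\re z .
\]
Applying $B^sS^k$ to the identity $Sv=zv-B^sv$ gives
\[
B^sS^{k+1}v=z\,B^sS^kv-B^sS^k(B^sv).
\]
The number $\Lambda=\|S\|+2\|B^s\|$ bounds both $\|S\|$ and $|z|+\|B^s\|$.
By induction, $|B^sS^kv|\leq\Lambda^k|B^sv|$ for all $k\geq0$. Since
$\Lambda\leq Cw(\xi)$, we conclude that
\[
c\,\rho(\xi)\leq\cK_\xi(v)\leq C|B^sv|^2\leq C\re z .\qedhere
\]
\end{proof}

\subsection{From the spectral gap to pointwise decay}

\begin{lemma}\label{lem:schur}
Let $M$ be a complex $n\times n$ matrix such that
$q(v):=\re\langle Mv,v\rangle\geq0$ for all $v\in\C^n$. Let $\mu\geq0$ be the
smallest real part of its eigenvalues. Then every solution of $u'=-Mu$
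satisfies
\[
|u(t)|^2\leq n\,e^{-\mu t/(2n)}|u(0)|^2,\qquad t\geq0 .
\]
\end{lemma}

\begin{proof}
By Schur's theorem, $M$ is lower triangular in some orthonormal basis
$e_1,\dots,e_n$. Its diagonal entries are its eigenvalues, so
$q(e_j)\geq\mu$. Let $u_j$ be the coordinates of $u$ in this basis, let $P_j$
be the orthogonal projection onto the span of $e_1,\dots,e_j$, and put
$P_0=0$. Define
\[
\cL=\sum_{j=1}^n|P_ju|^2,\qquad\text{so that}\qquad |u|^2\leq\cL\leq n|u|^2 .
\]
Triangularity means that $P_jM=P_jMP_j$, and hence
$\frac{d}{dt}|P_ju|^2=-2q(P_ju)$. Moreover, $q$ is a nonnegative Hermitian
form, so
\[
\mu|u_j|^2\leq q(u_je_j)=q(P_ju-P_{j-1}u)\leq2q(P_ju)+2q(P_{j-1}u).
\]
Summing over $j$ gives $\mu|u|^2\leq4\sum_{j=1}^nq(P_ju)$. Therefore
\[
\frac{d}{dt}\cL=-2\sum_{j=1}^nq(P_ju)\leq-\frac\mu2|u|^2
\leq-\frac{\mu}{2n}\cL ,
\]
and it remains to integrate.
\end{proof}

Lemma \ref{lem:schur} applies to $M_\xi$, for which
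$q(v)=\langle B^sv,v\rangle$. Together with Lemma \ref{lem:gap} and the bound
$\rho\leq1$, it yields
\begin{equation}\label{eq:pointwise}
|\widehat U(t,\xi)|^2\leq n\,e^{-c\rho(\xi)t}|\widehat U_0(\xi)|^2
\leq C\,e^{-c\rho(\xi)(1+t)}|\widehat U_0(\xi)|^2 .
\end{equation}

\subsection{High- and low-frequency decay estimates}\label{sub:integrate}
We integrate \eqref{eq:pointwise} and use Plancherel's identity. If
$\alpha=0$ or $\beta=0$, then $\rho=1$ on the corresponding region, which
gives \eqref{eq:h0} and \eqref{eq:l0}. If $\alpha\geq1$, the inequality
$e^{-cy}\leq Cy^{-\gamma}$ for $y>0$ gives
\[
\|U^h(t)\|_{L^2}^2
\leq C(1+t)^{-\gamma}\int_{|\xi|\geq1}|\xi|^{2\gamma\alpha}
|\widehat U_0(\xi)|^2\,d\xi
\leq C(1+t)^{-\gamma}\|U_0\|_{H^{\gamma\alpha}}^2 ,
\]
which is \eqref{eq:h1}. If $\beta\geq1$, we use
$|\widehat U_0|\leq C\|U_0\|_{L^1}$ and rescale the integral:
\[
\|U^\ell(t)\|_{L^2}^2
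\leq C\|U_0\|_{L^1}^2\int_\R e^{-c|\xi|^{2\beta}(1+t)}\,d\xi
=C(1+t)^{-1/(2\beta)}\|U_0\|_{L^1}^2 .
\]
This is \eqref{eq:l1}, and Theorem \ref{thm:main} is proved. \qed

\begin{remark}
The Besov version \cite[Theorem 2.8]{CLSZ} also follows from
\eqref{eq:pointwise}. For $s,m>0$ we have
\[
\sum_{j\geq0}2^{-2js}\exp\big(-c\,2^{-2jm}(1+t)\big)\leq C(1+t)^{-s/m}.
\]
To see this, bound the exponential by $1$ when $2^{2jm}\geq1+t$, use
$e^{-cy}\leq Cy^{-2s/m}$ otherwise, and sum the two geometric series. Now
integrate \eqref{eq:pointwise} over the annuli $|\xi|\sim2^{j}$ with
$(s,m)=(\gamma\alpha,\alpha)$, and over $|\xi|\sim2^{-j}$ with
$(s,m)=(\sigma,\beta)$. For $\alpha,\beta\geq1$ and $\gamma,\sigma>0$ this
gives
\[
\|U^h(t)\|_{L^2}\leq C(1+t)^{-\frac\gamma2}
\|U_0\|_{\dot B^{\gamma\alpha}_{2,\infty}},\qquad
\|U^\ell(t)\|_{L^2}\leq C(1+t)^{-\frac{\sigma}{2\beta}}
\|U_0\|_{\dot B^{-\sigma}_{2,\infty}} .
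\]
\end{remark}

\section{The Optimal Exponents}\label{sec:optimal}
\noindent
As observed in \cite{CLSZ}, the exponents in \eqref{eq:kalman} are not always
the best possible. In our proof, any such loss occurs in Lemma \ref{lem:gap}.
Indeed, Lemma \ref{lem:schur} and a test on an eigenvector give
\begin{equation}\label{eq:twosided}
e^{-\mu(\xi)t}\leq\|e^{-tM_\xi}\|\leq\sqrt n\,e^{-\mu(\xi)t/(4n)},
\qquad t\geq0,\ \xi\in\R .
\end{equation}
The optimal exponents can thus be read off the characteristic polynomial of
$M_\xi$. Below, $f\sim g$ means that $cg\leq f\leq Cg$.

\begin{theorem}\label{thm:optimal}
Under the hypotheses of Theorem \ref{thm:main}, there are integers
$0\leq\alpha_*\leq\alpha$ and $0\leq\beta_*\leq\beta$ such that
\[
\mu(\xi)\sim|\xi|^{-2\alpha_*}\ \text{ for }|\xi|\geq1,\qquad
\mu(\xi)\sim|\xi|^{2\beta_*}\ \text{ for }0<|\xi|\leq1 .
\]
The estimates \eqref{eq:h1}--\eqref{eq:l0} and \eqref{eq:pointwise} hold with
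$(\alpha_*,\beta_*)$ in place of $(\alpha,\beta)$. If either exponent is
lowered further, \eqref{eq:pointwise} fails.
\end{theorem}

\begin{proof}
The last two assertions follow from the first, by \eqref{eq:twosided} and
Section \ref{sub:integrate}. The function $\mu$ is continuous, and it is
positive for $\xi\neq0$ by Lemma \ref{lem:gap}. So it suffices to study it as
$\eta\to0$, where $\eta=\xi$ or $\eta=1/\xi$. We use a parity argument that is
familiar from the local theory of stable polynomials (compare \cite{BKPS}).

By Puiseux's theorem (see \cite[Chapter II, \S1]{Kato}), there are an integer
$p\geq1$ and $n$ functions, meromorphic near $0$, whose values at any small
$s\in\C\setminus\{0\}$ are the eigenvalues of $M_\xi$ for $\eta=s^p$. Let
$f(s)=\sum_ka_ks^k$ be one of them. On the rays $s=re^{\ii\pi m/p}$, with
$r>0$ and $0\leq m<2p$, the parameter $\eta$ is real, so $\re f>0$. The terms
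with $p\mid k$ and $a_k\in\ii\R$ are purely imaginary on these rays. Let
$a_ks^k$ be the first nonzero term not of this type, and put
$\omega=e^{\ii\pi k/p}$. Then
\[
\re f(re^{\ii\pi m/p})=r^k\big(\re(a_k\omega^m)+o(1)\big)
\qquad\text{as }r\to0,
\]
so $\re(a_k\omega^m)\geq0$ for every $m$. If $\omega\neq1$, these $2p$ numbers
add up to zero, so they all vanish. Taking $m=0,1$ gives $a_k\in\ii\R$ and
$\omega\in\R$, that is, $p\mid k$. This contradicts the choice of $k$.

Hence $\omega=1$, so $k/p$ is an even integer, and $\re a_k>0$ by the choice
of $k$. Thus $\re f\sim|\eta|^{k/p}$ on all the rays. Taking the minimum over
the $n$ functions, we obtain $\mu\sim|\eta|^{2\nu}$ for some integer $\nu$.
Finally, $\nu\geq0$ because $\mu\leq\|B^s\|$, and Lemma \ref{lem:gap} gives
$\nu\leq\beta$ when $\eta=\xi$ and $\nu\leq\alpha$ when $\eta=1/\xi$.
\end{proof}

\section{Application to the Timoshenko System}\label{sec:appl}
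\noindent
For $b>0$, the Timoshenko system with equal wave speeds is
\[
\begin{cases}
\partial_tu_1-\partial_xu_2+u_4=0,\\
\partial_tu_2-\partial_xu_1=0,\\
\partial_tu_3-\partial_xu_4=0,\\
\partial_tu_4-\partial_xu_3-u_1+bu_4=0 .
\end{cases}
\]
The vector $v=(1,0,0,0)^\top$ satisfies $B^sA^kv=0$ for all $k$. Hence
$\cK_\xi(v)=O(|\xi|^{-2})$ at infinity, and \eqref{eq:kalman} forces
$\alpha\geq1$. Nevertheless, no derivative is lost \cite{IHK}. In \cite{CLSZ}
this is recovered through a cancellation in a refined functional. Here it
follows from \eqref{eq:twosided} and the formula
\[
\det(z-M_\xi)=(z^2+\xi^2)(z^2-bz+\xi^2)+z^2 .
\]
Indeed, let $\xi\neq0$ and let $z$ be a root. Then $z\neq0$, and
$y=z+\xi^2/z$ solves $y^2-by+1=0$. Thus $\re y\geq c$ and $|y|\leq C$. It
follows that $\xi^2/|z|\leq|y|+|z|\leq Cw(\xi)$, and so
\[
\re z=\frac{\re y}{1+\xi^2/|z|^2}\geq c\,\frac{\xi^2}{w(\xi)^2}
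=c\min\{1,\xi^2\}.
\]
Consequently \eqref{eq:h0} holds, and so does \eqref{eq:l1} with $\beta=1$.

\section{Conclusions and Future Work}\label{sec:concl}
\noindent
For \eqref{eq:main}, a lower bound on the spectral gap is equivalent to a
pointwise decay estimate that is uniform in frequency, and the Kalman
inequality supplies such a bound. Lemma \ref{lem:schur} uses only the sign of
the Hermitian part of the symbol. Hence \eqref{eq:twosided} also holds for
symmetric systems in several space dimensions, and for the partially diffusive
symbols $M_\xi+\xi^2D$ with $D=D^\top\geq0$. Two questions are left aside.
\begin{enumerate}
\item We have not revisited the algorithm of \cite[Sections 4--7]{CLSZ}. By
\eqref{eq:twosided}, no Lyapunov functional equivalent to the energy can give
better exponents than $\alpha_*$ and $\beta_*$. We do not decide when the
algorithm attains them.
\item A Schur basis of $M_\xi$ need not depend smoothly on $\xi$. This is
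irrelevant above, since the basis does not appear in \eqref{eq:pointwise}.
For nonlinear energy estimates, however, the explicit functionals of
\cite{BZ,CLSZ} may remain more convenient.
\end{enumerate}

\appendix
\section{Proof of Lemma \ref{lem:exponents}}\label{sec:app}
\noindent
The Hermitian matrix $G(\xi)=\sum_{k=0}^K(B^sS_\xi^k)^*B^sS_\xi^k$ is a
polynomial in $\xi\in\R$, and $\|G(\xi)\|\leq Cw(\xi)^{2K}$. By the rank
condition it is positive definite for $\xi\neq0$. So $\det G$ is a real
polynomial that is positive on $\R\setminus\{0\}$. Therefore
$\det G(\xi)\geq c$ for $|\xi|\geq1$, and there is $m\in\N$ such that
$\det G(\xi)\geq c|\xi|^{2m}$ for $|\xi|\leq1$. The least eigenvalue of $G$ is
at least $\|G\|^{1-n}\det G$, whence
\[
\cK_\xi(v)\geq w(\xi)^{-2K}\langle G(\xi)v,v\rangle
\geq c\,w(\xi)^{-2nK}\det G(\xi)\,|v|^2 .
\]
This is \eqref{eq:kalman} with $\alpha=nK$ and $\beta=m$. \qed

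\end{document}
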